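# Optimal regularity of the steady state and global nonlinear stability for the voltage-conductance kinetic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perthame and Salort proved that the steady state $p$ of the voltage-conductance equation lies in $L^q$ for $q<8/7$, and that its flux lies in $B^{1/2}_{1,\infty}$. Later work showed that $p$ is bounded. We determine the exact Hölder, Sobolev and Besov regularity of $p$ up to the boundary, and its exact Gaussian decay. In particular, the optimal exponent for the flux is $11/6$. We then find the sharp coupling threshold for nonlinear steady states. Finally, we prove that for weak coupling every solution of the nonlinear equation converges exponentially to a unique steady state.

## 1. Introduction

### 1.1 The model

Fix $0<V_F<V_E$ and $g_L>0$. Let $\Omega=(0,V_F)\times(0,\infty)$ and
$$J(v,g)=g(V_E-v)-g_Lv=(V_E-v)(g-\gamma(v)),\qquad \gamma(v)=\frac{g_Lv}{V_E-v},\qquad g_F=\gamma(V_F).$$
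The equation for the probability density $p(t,v,g)$ is
$$\partial_tp+Lp=0,\qquad Lp=\partial_v(Jp)+\partial_g\big((\beta-g)p-a\,\partial_gp\big),\tag{1}$$
with boundary conditions
$$Jp|_{v=0}=Jp|_{v=V_F}=:n,\qquad n=0\text{ for }g<g_F,\qquad \beta p=a\,\partial_gp\text{ at }g=0.\tag{2}$$
The firing rate is $N=\int n\,dg$. In the *linear* problem, $\beta\ge0$ and $a>0$ are constants. In the *nonlinear* problem,
$$\beta=\beta_0+SN,\qquad a=a_0+\kappa S^2N,\qquad \beta_0,a_0,\kappa>0,\quad S\ge0.\tag{3}$$
This is the model of [PS] with constant input $\nu$, with time measured in units of $\sigma_E$. In the notation of [PS], $S=S_E$, $\beta_0=\sigma_Ef_E\nu$, $a_0=\sigma_Ef_E^2\nu/2$ and $\kappa=1/(2N_E)$.

Write
$$\mathcal A=J\partial_v+(\beta-g)\partial_g+a\partial_g^2,\qquad [\![\varphi]\!]=\varphi|_{v=0}-\varphi|_{v=V_F}.$$
Let $\mathcal T$ be the space of $\varphi\in C_c^\infty(\overline\Omega)$ with $\partial_g\varphi=0$ at $g=0$ and $[\![\varphi]\!]=0$ for $g\ge g_F$.

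A **steady state** is a probability measure $\mu$ on $\overline\Omega$ such that $\int\mathcal A\varphi\,d\mu=0$ for all $\varphi\in\mathcal T$. No regularity is assumed, so this includes the stationary solutions of the papers cited below.

Let $\beta(t)\ge0$ and $a(t)$ be locally integrable, with $\inf a>0$. A **weak solution** consists of probability densities $p\in C([0,\infty);L^1(\Omega))$ and a function $n(t,g)\ge0$ vanishing for $g<g_F$. We require that, on bounded time intervals, $\int gp$ is bounded and $n$ and $(\beta+a)\partial_gp$ are integrable. We also require
$$\Big[\int p\varphi\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega\Big(p(\partial_t\varphi+J\partial_v\varphi)+\big((\beta-g)p-a\partial_gp\big)\partial_g\varphi\Big)+\int_{t_1}^{t_2}\!\!\int_0^\infty n[\![\varphi]\!]\tag{4}$$
for all $t_1<t_2$ and all $\varphi\in C_c^\infty([t_1,t_2]\times\overline\Omega)$.

### 1.2 Previous results

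The main theorem of Perthame and Salort [PS] gives a unique linear steady state, with $Jp\in B^{1/2}_{1,\infty}$ and $p\in L^q$ for $q<8/7$. They obtain nonlinear steady states for $S<V_F/V_E$, and none for $S>V_F/(V_E-V_F)$ with large input. They leave open the convergence of the nonlinear dynamics for weak coupling.

The best later results known to me are the following.

- Dou, Perthame, Salort and Zhou [DPSZ] proved that $p\in L^\infty$.
- Dou, Kong, Xu and Zhou [DKXZ] proved exponential ergodicity of the linear equation.
- Fonte Sánchez and Mischler [FM] proved that $e^{\alpha g}p$ is bounded for every $\alpha$, and that $p$ is continuous in the open set $\Omega$. They also proved exponential stability when the coefficients are frozen at the steady state.
- Fonte Sánchez, Mischler and Salort [FMS], who take $\kappa=1$, constructed global nonlinear solutions for every $S$ when $p(0)(1+g^2+|\log p(0)|)\in L^1$. Their solutions satisfy $\int_0^T\!\int a|\partial_gp|^2/p<\infty$ and are weak solutions in the sense above.
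- Carrillo, Dou and Zhou [CDZ] described the nonlinear long-time behaviour of a simplified model.

For kinetic Fokker–Planck equations with absorbing boundaries, the local behaviour at grazing points is known. The profile $\psi$ below appears in [GJW]. Almost optimal Hölder bounds are in [HJV], and optimal bounds and expansions are due to Kim and Weidner [KW]. I claim no novelty for this local mechanism, although the version needed here is proved directly. The present problem also has a nonlocal reset, a corner where the curve $J=0$ meets the reflecting boundary, and unbounded coefficients.

### 1.3 New results

Let $F=(V_F,g_F)$, $R=(0,g_F)$, and
$$\rho=(V_F-v)^{1/3}+|g-g_F|,\qquad d=v^{1/2}+|g-g_F|.$$
Let $M$ be the probability density on $(0,\infty)$ proportional to $e^{-(g-\beta)^2/2a}$. For $x\ge0$ and $y\in\mathbb R$, put
$$\psi(x,y)=\frac1{\Gamma(1/6)}\int_0^\infty(9xr-y^3)_+^{1/6}\,r^{-5/6}e^{-r}\,dr .$$
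For $0<s<2$, recall that $f\in B^s_{q,\infty}(\Omega)$ means $f\in L^q$ and $\|\Delta_h^2f\|_{L^q}\le C|h|^s$. The norm of the second difference is taken over the set where it is defined.

**Theorem 1.** *For $\beta\ge0$ and $a>0$ there is exactly one steady state. It has a density $p$ with the following properties.*

**(a)** *$p$ is continuous on $\overline\Omega$, smooth on $\overline\Omega\setminus\{F,R\}$ and positive in $\Omega$. It satisfies (2) pointwise.*

**(b)** *$p\le CM$ on $\overline\Omega$. For $g\ge g_F+1$, we have $p\ge cM$ with $c>0$, and $|\partial_v^i\partial_g^jp|\le C_{ij}g^{i+j}M$.*

**(c)** *For all $i,j\ge0$,*
$$|\partial_v^i\partial_g^jp|\le C_{ij}\rho^{\frac12-3i-j}\ \text{ near }F,\qquad |\partial_v^i\partial_g^jp|\le C_{ij}d^{\frac32-2i-j}\ \text{ near }R.\tag{5}$$
*Moreover, there is $A>0$ such that, as $\rho\to0$,*
$$p(v,g)=A\,\psi\Big(\frac{a(V_F-v)}{V_E-V_F},\,g_F-g\Big)+o(\rho^{1/2}).\tag{6}$$

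**(d)** *$p$ is Hölder continuous on $\overline\Omega$ with exponent $1/6$ in $v$ and $1/2$ in $g$. Neither exponent can be increased. For $1\le q\le\infty$ and $(i,j)\ne(0,0)$,*
$$\partial_v^i\partial_g^jp\in L^q(\Omega)\iff q\big(3i+j-\tfrac12\big)<4,$$
$$p\in B^s_{q,\infty}(\Omega)\iff s\le\frac16+\frac4{3q},\qquad Jp\in B^s_{q,\infty}(\Omega)\iff s\le\frac12+\frac4{3q}.$$

*The constants in the upper bounds are locally uniform in $(\beta,a)$.*

Thus $Jp\in B^{11/6}_{1,\infty}$, and $p\in W^{1,q}$ exactly when $q<8/5$. The exponents are optimal for every choice of the parameters.

**Theorem 2.** *Let $\ell=\log\frac{V_E}{V_E-V_F}$. If $S<\ell$, the nonlinear problem has a steady state for all $\beta_0,a_0,\kappa$. If $S\ge\ell$ and $\beta_0\ge g_F$, it has none.*

Since $V_F/V_E<\ell<V_F/(V_E-V_F)$, this closes the gap between the two thresholds of [PS].

**Theorem 3.** *There are $S_0,\lambda>0$ such that, for $0\le S\le S_0$, the nonlinear problem has a unique steady state $(p_*,N_*)$, and every weak solution of (1)–(3) satisfies*
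$$\int_\Omega(1+g)|p(t)-p_*|+\int_t^{t+1}|N(s)-N_*|\,ds\le Ce^{-\lambda t}\qquad(t\ge0).$$
*The constant $C$ depends on the solution only through $\int g\,p(0)$.*

This answers the question left open in [PS], with no smallness condition on the initial datum. The key input from Theorem 1 is that $(1+g)\partial_g^2p_*\in L^1$. The constants $S_0$ and $\lambda$ come from a compactness argument and are not explicit.

## 2. Tools

Let $K=y\partial_x-\partial_y^2$. In the coordinates
$$x=a\log\frac{V_E-v}{V_E-V_F},\qquad y=\gamma(v)-g,\tag{7}$$
we have
$$L=aK+(J\gamma'+g-\beta)\partial_y-(g+g_L+1).$$
Put $p=e^mw$, where $2a\,\partial_ym=J\gamma'+g-\beta$ and $m(x,0)=0$. Then $Lp=0$ becomes
$$Kw=c\,w\tag{8}$$
with $c$ smooth. The point $F$ becomes the origin, and near it $\Omega$ becomes $\{x>0\}$.

We use three classical facts, for constant $\beta$ and $a$.

**(H)** [Hö] The operators $L$, $K$ and $\partial_t+L$ are hypoelliptic. If (8) holds in $U$ and $U'\Subset U$, iterating the subelliptic estimate for $K$ gives $\|w\|_{C^k(U')}\le C\|w\|_{L^1(U)}$. Here $C$ depends only on $k,U,U'$ and bounds for finitely many derivatives of $c$.

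**(P)** [LSU] Where $J\ne0$, the equation $Lp=0$ is parabolic with time variable $(\operatorname{sgn}J)v$. For uniformly parabolic equations with smooth coefficients, the $L^1$ norm on a rectangle controls every $C^k$ norm on a smaller rectangle, up to the final time. This holds up to a side carrying a smooth homogeneous Robin condition, where energy solutions are smooth. It holds up to the initial time if a $C^{k'}$ norm of the initial data is added.

**(B)** [Bo] Let $u\ge0$ be annihilated in an open set by $L$, $K$ or $\partial_t+L$. Let $Z$ be the corresponding transport field $J\partial_v$, $y\partial_x$ or $\partial_t+J\partial_v$. Within the open set, the zeros of $u$ propagate along $-Z$ and in both directions of the diffusion variable.

**Lemma 1.** *The function $\psi$ is continuous on $\{x\ge0\}$ and satisfies*
$$\psi(r^3x,ry)=r^{1/2}\psi(x,y),\qquad \psi(x,y)\ge\psi(0,y)=(-y)_+^{1/2}.$$
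*It is smooth, with $K\psi=0$, on $\{x>0\}\cup\{x=0,\ y<0\}$. For $x>0$, both $\psi$ and $\partial_x\psi$ are positive.*

*Proof.* Everything follows directly from the integral except the equation and the smoothness in $\{x>0\}$. Write $\psi=(9x)^{1/6}f(s)$ with $s=y/(9x)^{1/3}$. Then $K\psi=0$ reads
$$f''+3s^2f'-\tfrac32sf=0.$$
In the variable $-s^3$, this is Kummer's equation with parameters $(-\frac16,\frac23)$. The integral formula and Kummer's transformation for Tricomi's function $U$ [DLMF] give
$$f(s)=U(-\tfrac16,\tfrac23,-s^3)\quad(s<0),\qquad f(s)=\tfrac16e^{-s^3}U(\tfrac56,\tfrac23,s^3)\quad(s>0).$$
Both expressions solve the equation. Since
$$U(\alpha,\tfrac23,z)=\frac{\Gamma(1/3)}{\Gamma(\alpha+1/3)}+\frac{\Gamma(-1/3)}{\Gamma(\alpha)}z^{1/3}+O(z),$$
their values and first derivatives agree at $s=0$. So $f$ is a smooth solution on $\mathbb R$. ∎

Let $Q_r=[0,r^3]\times[-r,r]$. Let $\Sigma_r$ be the part of its boundary where $x=r^3$ or $|y|=r$, and let $I_r=\{0\}\times(0,r]$.

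**Lemma 2.** *Let $z$ be bounded and continuous on $Q_r\setminus\{0\}$, with $z\ge0$ on $\Sigma_r\cup I_r$. Suppose that at all other points of $Q_r\setminus\{0\}$, $z$ is smooth and $(K+b)z>0$, where $b\ge0$ is constant. Then $z\ge0$.*

*Proof.* Put
$$z_\varepsilon=z+C\varepsilon^{5/2}(\partial_x\psi)(x+\varepsilon^3,y).$$
The added term is positive and annihilated by $K$. By homogeneity, we can choose $C$ independent of $\varepsilon$ so that $z_\varepsilon\ge0$ on $Q_\varepsilon\setminus\{0\}$.

A negative minimum of $z_\varepsilon$ would therefore lie in the interior or on $\{x=0,\ -r<y<0\}$. In both cases $y\partial_xz_\varepsilon\le0$ and $\partial_y^2z_\varepsilon\ge0$ there. This contradicts $(K+b)z_\varepsilon>0$. Let $\varepsilon\to0$. ∎

Our barriers are
$$H^\pm=\psi\pm(y-y^2),\qquad KH^\pm=\pm2.$$
For $r\le1/4$, we have $H^+>0$ on $Q_r\setminus\{0\}$ and $H^-<0$ on $I_r$.

## 3. Existence and regularity

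We prove that a steady state exists and that every steady state satisfies (a)–(d). Uniqueness is proved in Section 4. The upper bounds below use only unit mass and bounds on the coefficients, so they are locally uniform in $(\beta,a)$.

### Step 1. Existence and first properties

Let $V=-\mathcal A(g^2/2)=g^2-\beta g-a$. For $\varphi\in\mathcal T$, the function $\varphi-g^2/2$ attains its maximum on $\overline\Omega$. Since $[\![\varphi]\!]=0$ for $g\ge g_F$, we can choose a maximum point outside $\{V_F\}\times(g_F,\infty)$. At that point $J\partial_v\le0$, $\partial_g=0$ and $\partial_g^2\le0$ for this function. Hence $\inf(\mathcal A\varphi+V)\le0$.

Let $\widehat\Omega$ be the one-point compactification of $\overline\Omega$. The convex set
$$\{(\mathcal A\varphi+V)/(1+g^2):\varphi\in\mathcal T\}\subset C(\widehat\Omega)$$
contains no strictly positive function. By Hahn–Banach, some probability measure $\hat\mu$ on $\widehat\Omega$ gives all its elements a nonpositive integral. These elements equal $1$ at infinity, so $\hat\mu\ne\delta_\infty$. Since $\mathcal T$ is a vector space, $\int(1+g^2)^{-1}\mathcal A\varphi\,d\hat\mu=0$. Normalising $(1+g^2)^{-1}\hat\mu|_{\overline\Omega}$ gives a steady state.

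Now let $\mu$ be any steady state. Test with
$$\varepsilon^2\chi_1\Big(\frac{g-g_0}\varepsilon\Big),\quad g_0\in\{0,g_F\},\qquad\text{and}\qquad \varepsilon\chi_2\Big(\frac{v-v_0}\varepsilon\Big)\zeta(g),\quad v_0\in\{0,V_F\}.\tag{9}$$
Here $\chi_1,\chi_2\in C_c^\infty(\mathbb R)$ equal $s^2$ and $s$ near $s=0$, and $\zeta\in C_c^\infty(0,\infty)$. As $\varepsilon\to0$, dominated convergence shows that $\mu$ gives no mass to $\{g=g_0\}$ or to $\{v=v_0,\ J\ne0\}$. So $\mu(\partial\Omega)=0$.

By (H), $\mu$ has a smooth density $p$ in $\Omega$. Testing with functions of $g$ alone gives
$$\int_0^{V_F}p(v,g)\,dv=M(g)\quad\text{for a.e. }g.\tag{10}$$
On each vertical line of $\Omega$, $J$ takes both signs. By (B), a zero of $p$ would propagate to all of $\Omega$. Hence $p>0$ in $\Omega$.

### Step 2. The regular parts of the boundary

Test functions are unconstrained near $\{0,V_F\}\times(0,g_F)$. So the extension of $p$ by zero solves $Lp=0$ across these segments. By (H), $p$ is smooth up to them and vanishes there to infinite order.

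The side $\{V_F\}\times(g_F,\infty)$ is a final time. By (P), $p$ is smooth up to it. By the parabolic strong maximum principle, $p$ is positive on it.

Near a point $(v_0,0)$ with $0<v_0\le V_F$, we have $J<0$. If $v_0=V_F$, extend $p$ by zero to $v>V_F$. In the variables $\tau=-v$ and $\xi=\int_0^g(|J|/a)^{1/2}dg'$,
$$|J|^{-1}\mathcal A=\partial_\tau+\partial_\xi^2+B\partial_\xi$$
with $B$ smooth, and the Neumann condition on test functions is preserved. Let $u$ be the density of $|J|\mu$ in these variables. Extend $u$ evenly and $B$ oddly in $\xi$. Then
$$\partial_\tau u-\partial_\xi^2u=-\partial_\xi(Bu)$$
with $B$ bounded. The $\xi$-derivative of the heat kernel lies in $L^r_{\rm loc}$ for $r<3/2$. So finitely many applications of the localised Duhamel formula give $u\in L^\infty_{\rm loc}$, and then $\partial_\xi u\in L^2_{\rm loc}$. Thus $u$ is an energy solution of a Robin problem in $\xi\ge0$. By (P), $p$ is smooth up to $(v_0,0)$ and satisfies the Robin condition in (2).

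### Step 3. The corner $(0,0)$

Fix $k\ge1$. Let $\theta(g)=1+e^{-\Lambda g^2}$ with $a\Lambda=kg_L+2$, and let $W_\varepsilon=(v+\varepsilon)^{-k}\theta(g)$. Then
$$\frac{\mathcal AW_\varepsilon}{W_\varepsilon}\le kg_L-\frac{k(V_E-V_F)g}{v+\varepsilon}+\frac{a\theta''+(\beta-g)\theta'}{\theta}.$$
The last quotient is bounded and equals $-kg_L-2$ at $g=0$. So there is $\delta_k>0$ such that $\mathcal AW_\varepsilon\le-W_\varepsilon$ whenever $v,\varepsilon\le\delta_k$.

Let $\chi\ge0$ be a product cutoff supported in $[0,\delta_k)\times[0,g_F/2)$ and equal to $1$ on $[0,\delta_k/2]\times[0,g_F/4]$. Then $\chi W_\varepsilon\in\mathcal T$, so
$$\int\chi W_\varepsilon\,p\le\int p\,[\mathcal A,\chi]W_\varepsilon\le C_k .$$
The last bound holds because the commutator is $O(v^{-k})$, while $p=O(v^k)$ on its support by Step 2. Letting $\varepsilon\to0$ gives
$$\int_{\{g<g_F/4\}}v^{-k}p<\infty\qquad\text{for every }k.\tag{11}$$

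Let $z_0=(v_0,g_0)\in\Omega$ be near the corner. Put $r=c_0v_0$, with $c_0$ a small constant such that $4r\le\gamma(v_0)$.

- If $|y(z_0)|\le r$, rescale the box $\{|x-x(z_0)|<r^3,\ |y|<2r\}\subset\Omega$ to unit size and apply (H).
- If $|y(z_0)|>r$, rescale the box $\{|v-v_0|<|J(z_0)|r^2,\ |g-g_0|<r/4,\ g\ge0\}$ and apply (P). On this box $J/J(z_0)\in[\frac12,2]$, and the rescaled coefficients have bounded derivatives.

In both cases,
$$|\partial^\alpha p(z_0)|\le C_\alpha v_0^{-k_\alpha}\int_{\Omega\cap\{|z-z_0|<v_0/2\}}p$$
for some $k_\alpha$. By (11), every derivative of $p$ is $O(v^k)$ for every $k$. So $p$ is smooth up to the corner.

### Step 4. Upper bounds at $F$

We first show that the extension by zero is a subsolution, an idea used in [Si]. Let $\varphi\ge0$ be smooth and supported near $F$. Let $\chi$ be a nonincreasing cutoff on $[0,\infty)$ with $\chi(0)=1$, and put $\varphi_\varepsilon=\chi(v/\varepsilon)\varphi(V_F,g)$. Then $\varphi+\varphi_\varepsilon\in\mathcal T$. Since $J>0$ near $R$, we have $\mathcal A\varphi_\varepsilon\le C\mathbf 1_{\{v\le C\varepsilon\}}$. Letting $\varepsilon\to0$ gives $\int p\,\mathcal A\varphi\ge0$.

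Thus the extension $\bar w$ of $w$ by zero satisfies $K\bar w\le b\bar w$ near the origin, where $b$ is a local bound for $|c|$. The function $W=e^{-bt}\bar w$ satisfies $(\partial_t+K)W\le0$. For a cutoff $\zeta(t,x,y)\ge0$ equal to $1$ near $0$,
$$(\partial_t+K)(\zeta W)\le W(\partial_t+y\partial_x+\partial_y^2)\zeta-2\partial_y(W\partial_y\zeta).$$
Apply Kolmogorov's fundamental solution, which is nonnegative and smooth off the diagonal. The right side is supported away from $0$. We conclude that $\bar w$ is bounded near the origin by a constant times its local $L^1$ norm.

Now $Kw=cw$ is bounded on a small box $Q_r$. For large $C$, Lemma 2 applies to $CH^+-w$ and gives
$$0\le w\le CH^+\le C'(x^{1/3}+|y|)^{1/2}.\tag{12}$$
The functions $w_\varepsilon(x,y)=\varepsilon^{-1/2}w(\varepsilon^3x,\varepsilon y)$ are therefore locally uniformly bounded. They satisfy
$$Kw_\varepsilon=\varepsilon^2c(\varepsilon^3x,\varepsilon y)\,w_\varepsilon .\tag{13}$$
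Apply (H) in $\{x>0\}$ and across $\{x=0,\ y>0\}$, and apply (P) up to $\{x=0,\ y<0\}$. This bounds all derivatives of $w_\varepsilon$ on compact subsets of $\{x\ge0\}\setminus\{0\}$, uniformly in $\varepsilon$. Since $x^{1/3}+|y|\asymp\rho$, scaling back gives the first bound in (5).

### Step 5. The reset side

Put $n(g)=(Jp)(V_F,g)$ and $p_0(g)=n(g)/(gV_E)$. By Steps 2 and 4, $p_0$ is continuous, is smooth off $g_F$, and satisfies $|p_0^{(j)}|\le C_j|g-g_F|^{3/2-j}$ near $g_F$.

Let $\varphi$ be supported near $(0,g_0)$, where $g_0\ge g_F$. Test with $\varphi+\chi((V_F-v)/\varepsilon)\varphi(0,g)$ and let $\varepsilon\to0$. Since $p$ is continuous up to $v=V_F$, we obtain
$$\int p\,\mathcal A\varphi+\int n(g)\varphi(0,g)\,dg=0 .$$
Let $\tilde p$ be a local classical solution of $L\tilde p=0$ in $v>0$ with initial value $p_0$. It is obtained by extending the coefficients and data and solving a parabolic Cauchy problem. It satisfies the same identity. Hence $p-\tilde p$, extended by zero, is a solution across $v=0$, and is smooth by (H). So $p$ is continuous up to the reset side, equals $p_0$ there, and is smooth up to it except at $R$. This proves (a).

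Near $R$, put $d_\Lambda=(\Lambda v+(g-g_F)^2)^{1/2}$. For large $\Lambda$ and $d_\Lambda\le1$,
$$L(d_\Lambda^{3/2})\ge\big(\tfrac34\Lambda J-C\big)d_\Lambda^{-1/2}>0 .$$
Parabolic comparison on a small rectangle gives $p\le Cd^{3/2}$. Parabolic rescaling, (P) and the bounds on $p_0^{(j)}$ give the second bound in (5).

### Step 6. Large conductance

For large $g_0$, rescale boxes of side $1/g_0$ at height $g_0$. The rescaled equation is uniformly parabolic with uniformly smooth coefficients, and $M\asymp M(g_0)$ on each box. By (P) and (10),
$$|\partial^\alpha p|\le C_\alpha g^{|\alpha|+1}M.\tag{14}$$
This follows first for $v\ge1/g$. It then follows for $v\le1/g$, because the initial value $p_0$ obeys the same bounds.

Put $U=Jp/(gM)$, so that $U(0,g)=U(V_F,g)$ and $U=O(g)$. With $k=g/J$, the equation is
$$gU_v=a(kU)_{gg}+(\beta-g)(kU)_g.$$
Since $k_g/k=O(g^{-2})$ and $k_{gg}/k=O(g^{-3})$, dividing by $k$ gives
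$$\mathcal LU:=JU_v-aU_{gg}+(g+O(1))U_g+c_1U=0,\qquad |c_1|\le C_1/g .$$
For a large $G$, the following hold on $g\ge G$:
$$\mathcal L(1-2C_1/g)>0,\qquad \mathcal L(1+2C_1/g)<0,\qquad \mathcal L(g^2)>0.$$
Set
$$U^+=C(1-2C_1/g)+\varepsilon g^2,\qquad U^-=c(1+2C_1/g)-\varepsilon g^2.$$
Choose $C,c>0$, independent of $\varepsilon$, so that $U^-\le U\le U^+$ at $g=G$.

Suppose $\vartheta=\sup U/U^+>1$. Since $U=O(g)$, the supremum is attained at a point with $g>G$. By periodicity we may take $v>0$. There $U-\vartheta U^+$ has a zero maximum, so $\mathcal L(U-\vartheta U^+)\ge0$, a contradiction. The same argument applied to $U^-/U$ gives $U^-\le U$.

Letting $\varepsilon\to0$ gives $p\asymp M$ for $g\ge G$. Repeating the local estimate with this bound removes the extra factor $g$ in (14). Together with the continuity and positivity already proved, this gives (b).

### Step 7. The profile at $F$

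We use the following observation. If $r\le1/4$ and $z\ge0$ is continuous on $\Sigma_r$ and vanishes only at $(0,r)$, then $z>\delta H^-$ on $\Sigma_r$ for some $\delta>0$. This holds because $H^-(0,r)<0$.

Choose $r$ so small that $bH^-<2$ on $Q_r$, and apply the observation to $w$. Since
$$(K+b)(w-\delta H^-)=(c+b)w+\delta(2-bH^-)>0,$$
Lemma 2 gives $w\ge\delta H^-$. Together with (12), this shows that
$$A:=\inf\{A':\ w\le A'\psi+o(\rho^{1/2})\text{ as }\rho\to0\}$$
is finite and positive.

Let $w_0$ be a subsequential limit of $w_\varepsilon$. Then $z=A\psi-w_0$ is nonnegative and $Kz=0$. Suppose $z\not\equiv0$. By (B), $z>0$ for $x>0$. By the parabolic strong maximum principle, $z>0$ also on $\{x=0,\ y<0\}$.

The observation gives $\delta'>0$ such that $A\psi-w_\varepsilon-\delta'H^-\ge0$ on $\Sigma_{1/4}\cup I_{1/4}$, for small $\varepsilon$ in the subsequence. By (13),
$$K(A\psi-w_\varepsilon-\delta'H^-)=2\delta'+O(\varepsilon^2)>0.$$
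Fix such an $\varepsilon$. Lemma 2 gives $w\le(A-\delta')\psi+O(\rho)$, contrary to the definition of $A$.

Hence $w_\varepsilon\to A\psi$, with all derivatives locally in $\{x>0\}$. Returning to the variables $(v,g)$ gives (6).

### Step 8. Proof of (d)

*Hölder regularity.* Integrating the first-derivative bounds in (5) gives the Hölder estimates. Formula (6), on the lines $g=g_F$ and $v=V_F$, shows that they are optimal.

*Sobolev regularity.* We have $|\{\rho<r\}|\asymp r^4$ and $|\{d<r\}|\asymp r^3$. By (5), $\partial_v^i\partial_g^jp$ lies in $L^q$ near $F$ if $q(3i+j-\frac12)<4$. This condition implies $q(2i+j-\frac32)<3$, which gives integrability near $R$. Parts (a) and (b) cover the rest of $\Omega$.

Conversely, $\partial_x^i\psi(0,y)=c_i|y|^{1/2-3i}$ for $y<0$, with $c_i\neq0$. So no derivative of $\psi$ vanishes identically. By Step 7, for all small $r$ we have $|\partial_v^i\partial_g^jp|\ge cr^{1/2-3i-j}$ on a subset of $\{r<\rho<2r\}$ of measure at least $cr^4$. Summing over dyadic $r$ proves necessity.

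*Besov regularity.* Let $(f,\alpha)$ be $(p,\frac12)$ or $(Jp,\frac32)$, and localise by a partition of unity.

Near $F$, we have $|f|\le C\rho^\alpha$ and $|\nabla^2f|\le C\rho^{\alpha-6}$. Let $|h|=r^3$, and let $C_0$ be large. Then
$$|\Delta_h^2f|\le Cr^\alpha\ \text{ on }\{\rho\le C_0r\},\qquad |\Delta_h^2f|\le Cr^6\rho^{\alpha-6}\ \text{ elsewhere}.$$
Since $(6-\alpha)q>4$, the $L^q$ norm of this part is at most
$$Cr^{\alpha+4/q}=C|h|^{s_*},\qquad s_*=\frac\alpha3+\frac4{3q}\le\frac{11}6 .$$
Near $R$, we have $|f|\le Cd^{3/2}$ and $|\nabla^2f|\le Cd^{-5/2}$. The same argument with $|h|=r^2$ gives $O(|h|^s)$ for every $s<\min(2,\frac34+\frac3{2q})$, and in particular for $s=s_*$. The remaining part contributes $O(|h|^2)$. Hence $f\in B^{s_*}_{q,\infty}$.

For optimality, (6) shows that $r^{-\alpha}f(V_F-r^3x,\,g_F-ry)$ converges locally uniformly to a nonzero multiple of $y^{\alpha-1/2}\psi(ax/(V_E-V_F),y)$. For fixed $y\ne0$, this limit grows like $x^{1/6}$. So its second difference of step $1$ in $x$ is not identically zero. Therefore $\|\Delta^2_{(-r^3,0)}f\|_{L^q}\ge cr^{\alpha+4/q}$ for small $r$, which excludes every $s>s_*$. ∎

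## 4. An $L^1$ inequality, and uniqueness

Let $p_*$ be a steady state for constants $(\beta_*,a_*)$, with boundary flux $n_*$. By Section 3 we may integrate by parts, so $p_*$ is a time-independent weak solution. Define the measure
$$\omega=\big(|\partial_gp_*|+|\partial_g^2p_*|\big)\,dv\,dg+\big(p_*+|\partial_gp_*|\big)(v,0)\,dv\otimes\delta_{g=0}.$$
Section 3 gives
$$\int(1+g)\,d\omega\le C,\quad\text{locally uniformly in }(\beta_*,a_*).\tag{15}$$

**Lemma 3.** *Let $(p,n)$ be a weak solution with coefficients $\beta(t),a(t)$, and let $\mathcal A_t$ be the corresponding operator. Put $h=p-p_*$ and $e=|\beta-\beta_*|+|a-a_*|$. Let $\varphi\ge0$ be smooth on $[t_1,t_2]\times\overline\Omega$, with bounded first and second derivatives and $\partial_g\varphi=0$ at $g=0$. Then*
$$\Big[\int|h|\varphi\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big(\int|h|(\partial_t+\mathcal A_t)\varphi+\int|n-n_*|\,[\![\varphi]\!]\,dg+e\int\varphi\,d\omega\Big)dt.\tag{16}$$

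*Proof.* By the moment bound and a cutoff in $g$, we may assume that $\varphi$ has compact support. The function $h$ satisfies (4) with boundary flux $n-n_*$ and the additional $g$-flux
$$G=(\beta-\beta_*)p_*-(a-a_*)\partial_gp_*.$$
Integration by parts gives $\int G\,\partial_g\varphi=\int\varphi\,d\omega_t$ for a signed measure with $|\omega_t|\le e(t)\omega$.

*Mollification in $v$.* We follow the method of [DL]. Let $\eta_\varepsilon\ge0$ be a mollifier supported in $(0,\varepsilon)$. Extend functions by zero to $v<0$, and write $h_\varepsilon=\eta_\varepsilon*_vh$ on $[0,V_F]$. Then $h_\varepsilon=0$ at $v=0$. For each $v$, in the weak no-flux sense on $g\ge0$,
$$\partial_th_\varepsilon+\partial_g\big((\beta-g)h_\varepsilon-a\partial_gh_\varepsilon\big)=-\partial_v(Jh_\varepsilon)+r_\varepsilon+(n-n_*)\eta_\varepsilon(v)+\eta_\varepsilon*_v\omega_t.\tag{17}$$
Here $r_\varepsilon=-(g+g_L)(v\eta_\varepsilon)'*_vh$. The kernel $(v\eta_\varepsilon)'$ is a rescaling of a fixed kernel of mean zero. So $r_\varepsilon\to0$ in $L^1$ on bounded sets.

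*Kato's inequality.* Fix $v$, and let $u$ be the even extension of $h_\varepsilon$ in $g$. On $\mathbb R$ it solves
$$\partial_tu-a\partial_g^2u=f-\partial_g(Bu),\qquad B=\beta\operatorname{sgn}g-g,$$
where $f$ is the reflected right side of (17). For almost every $t$, we have $u(t)\in W^{1,1}_{\rm loc}$, and $f-\partial_g(Bu)$ is a measure whose local mass is integrable in $t$.

Mollify in $g$ and apply the chain rule with the convex function $(u^2+\theta^2)^{1/2}$. Remove this mollification, using the continuity of $u(t)$, and then let $\theta\to0$. Since $\operatorname{sgn}(u)\partial_g(Bu)=\partial_g(B|u|)$, we obtain
$$\partial_t|u|+\partial_g(B|u|)-a\partial_g^2|u|\le\operatorname{sgn}(u)f .$$

Test this with the even extension of $\varphi$, integrate in $v$, and use $\operatorname{sgn}(h_\varepsilon)\partial_v(Jh_\varepsilon)=\partial_v(J|h_\varepsilon|)$. Bound the other three terms on the right of (17) by their absolute values. As $\varepsilon\to0$, this gives (16), provided that
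$$\liminf_{\varepsilon\to0}\iint\big(J|h_\varepsilon|\varphi\big)\big|_{v=V_F}\,dg\,dt\ge\iint|n-n_*|\,\varphi|_{v=V_F}\,dg\,dt.\tag{18}$$

*Proof of (18).* At $v=V_F$, put $j_\varepsilon=Jp_\varepsilon$ and $j_\varepsilon^*=Jp_{*,\varepsilon}$. Testing (4) with $\zeta(t,g)\int_{V_F-v}^\infty\eta_\varepsilon$ shows that $j_\varepsilon\to n$ against smooth compactly supported $\zeta$. By continuity of $p_*$, we have $j_\varepsilon^*\to n_*$ locally uniformly. Now write
$$J|h_\varepsilon|=j_\varepsilon-j_\varepsilon^*+2J(p_{*,\varepsilon}-p_\varepsilon)_+ .$$
On $g\le g_F$, the last term tends to zero uniformly, because $p_\varepsilon\ge0$ and $p_*(V_F,g)=0$. On $g>g_F$, it is at least $2\xi(j_\varepsilon^*-j_\varepsilon)$, for any smooth $0\le\xi(t,g)\le1$ supported in $\{g>g_F\}$. Pass to the limit and take the supremum over $\xi$. Since $n-n_*+2(n_*-n)_+=|n-n_*|$, we obtain (18). ∎

**Uniqueness in Theorem 1.** Let $h$ be the difference of two steady states with the same coefficients. For $\varphi\in\mathcal T$, apply (16) to $\|\varphi\|_\infty\pm\varphi$. This gives $\int|h|\mathcal A\varphi=0$.

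If $h\neq0$, its positive and negative parts have the same nonzero mass, and both are multiples of steady states. By Step 1, both are positive throughout $\Omega$, which is impossible. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

For a linear steady state, integration in $g$ shows that $\int Jp\,dg$ equals the firing rate for every $v$. Divide this identity by $V_E-v$ and integrate in $v$:
$$\ell\int n\,dg=\int_\Omega(g-\gamma(v))\,p.$$
We have $\int gp=\beta+aM(0)$, with $0<aM(0)\le\sqrt{2a/\pi}$. Also $0<\gamma<g_F$ in $\Omega$.

Let $\Psi(N)$ be the firing rate of the linear steady state with coefficients (3). Then
$$\beta_0+SN-g_F<\ell\,\Psi(N)<\beta_0+SN+\sqrt{a_0+\kappa S^2N}.\tag{19}$$
Nonlinear steady states correspond to fixed points of $\Psi$. The locally uniform Hölder and Gaussian bounds, together with uniqueness, show that $\Psi$ is continuous. By Step 2, $\Psi(0)>0$.

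If $S<\ell$, then (19) gives $\Psi(N)<N$ for large $N$, so a fixed point exists. If $S\ge\ell$ and $\beta_0\ge g_F$, then (19) gives $\Psi(N)>N$ for all $N$. ∎

## 6. Proof of Theorem 3

Let $S\le\ell/2$, and fix a nonlinear steady state $p_*$. By (19), $N_*$ is bounded independently of $S$, so (15) holds uniformly. Put
$$\sigma=S+\kappa S^2,\qquad T=2+\frac1{g_L},\qquad \Phi=\sqrt{1+g^2}+\frac v{2V_E},\qquad \delta=\frac{V_F}{4V_E}.$$
For a weak solution, let $h=p-p_*$ and
$$X(t)=\int\Phi|h|,\qquad Y(t)=\int|h|,\qquad D(t)=\int|n-n_*|\,dg .$$
Then $Y\le X$ and $e=\sigma|N-N_*|\le\sigma D$. Unless stated otherwise, constants are independent of the solution and of small $S$.

### Step 1. Lyapunov estimates

With $B_0=\beta_0+a_0+2$, a direct computation gives
$$\mathcal A_t\Phi\le B_0+\sigma N-\Phi/2,\qquad [\![\Phi]\!]=-2\delta.$$
For $\sigma\le\delta$, it follows from (4) that $E=\int\Phi p$ satisfies
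$$E'+E/2+\delta N\le B_0.\tag{20}$$
So there is $t_*$, depending only on $E(0)$, such that
$$\int_t^{t+T}N\le\frac{B_0(3+T)}\delta\qquad(t\ge t_*).\tag{21}$$

Apply Lemma 3 with $\varphi=\Phi$ and with $\varphi=1$. By (15), for small $\sigma$ the source term is absorbed by half of the boundary term $-2\delta D$. We obtain, in integrated form,
$$X'+X/2+\delta D\le(B_0+\sigma N)Y,\qquad Y'\le C\sigma D.\tag{22}$$
Let $t_0\ge t_*$. Gronwall's lemma and (21) give
$$\sup_{[t_0,t_0+T]}X+\int_{t_0}^{t_0+T}D\le CX(t_0).\tag{23}$$
Consequently,
$$Y(t')\le Y(t)+C\sigma X(t_0)\qquad(t_0\le t\le t'\le t_0+T).\tag{24}$$
Insert (24) into the first inequality of (22). For small $\sigma$, this gives constants $\theta<1$ and $C_1$ such that
$$X(t_0+T)\le\theta X(t_0)+C_1Y(t_0).\tag{25}$$

### Step 2. Strict loss of $L^1$ norm

**Lemma 4.** *For every $\Lambda>0$ there are $\alpha\in(0,1)$ and $S_1>0$ with the following property. If $S\le S_1$, $t_0\ge t_*$ and $X(t_0)\le\Lambda Y(t_0)$, then*
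$$Y(t_0+T)\le(1-\alpha)Y(t_0).$$

*Proof.* Suppose not. Take counterexamples with $S_k\to0$ and $\alpha=1/k$. By (23), $Y_k(t_0)\ne0$. Translate $t_0$ to $0$ and divide $h_k$ by $Y_k(0)$. Then
$$Y_k(0)=1,\qquad Y_k(T)>1-1/k.$$
By (23) and (24), $X_k$ is bounded and $Y_k\to1$ uniformly on $[0,T]$. Since $\int h_k=0$, the parts $h_k^\pm$ each have mass $Y_k/2$. By (21), $(\beta_k,a_k)\to(\beta_0,a_0)$ in $L^1(0,T)$.

Let $\varphi\in C_c^\infty((0,T)\times\overline\Omega)$ with $\varphi(t)\in\mathcal T$. Apply (16) to $\|\varphi\|_\infty\pm\varphi$, and combine the result with the equation for $h_k$. This gives
$$\Big|\iint h_k^\pm(\partial_t+\mathcal A^k_t)\varphi\Big|\le C\Big(\frac1k+\sigma_k\Big)\|\varphi\|_\infty.\tag{26}$$

*The limits are positive at a common point.* By tightness, a subsequence of $h_k^\pm$ converges narrowly to measures $f^\pm$ with time marginal $dt/2$. The coefficients converge in $L^1_t$, and $h_k$ is bounded in $L^\infty_tL^1$. So (26) passes to the limit, with coefficients $(\beta_0,a_0)$.

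The test functions (9), multiplied by functions of time, show that $f^\pm$ give no mass to $(0,T)\times\partial\Omega$. By (H), $f^\pm$ are smooth nonnegative solutions in $(0,T)\times\Omega$. Each is positive at some point $(t',v',g')$ with $t'<1$.

Put $t_1=1+1/g_L$. For a constant $g>0$, solve $\dot v=J(v,g)$ with $v(t')=v'$. As $g\to0$, we have $v(t_1)\to v'e^{-g_L(t_1-t')}<V_F/2$. As $g\to\infty$, we have $v(t_1)\to V_E$. So some $g$ gives $v(t_1)=V_F/2$. This path is monotone and therefore stays in $(0,V_F)$. By (B),
$$f^+>0\ \text{ and }\ f^->0\quad\text{on }\{t_1\}\times\{V_F/2\}\times(0,\infty).\tag{27}$$

*The convergence is strong in the interior.* Let $u_k=\chi h_k^\pm$, where $\chi\in C_c^\infty((0,T)\times\Omega)$. Use the coordinates (7) with $a$ replaced by $1$. By (26),
$$(\partial_t+y\partial_x-a_k(t)\partial_y^2)u_k=R_k+\partial_yR_k',\tag{28}$$
where $R_k$ and $R'_k$ are bounded sequences of measures.

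The propagator of the left side from time $s$ to time $t$ is the shear $u\mapsto u(x-(t-s)y,y)$, followed by convolution with the centred Gaussian of covariance
$$2\int_s^ta_k(r)\begin{pmatrix}(t-r)^2&t-r\\t-r&1\end{pmatrix}dr.$$
Let $\Gamma_{t-s}$ be this Gaussian when $a_k\equiv a_0$. Since $a_k\ge a_0$, the Gaussian for $a_k$ is the convolution of $\Gamma_{t-s}$ with a probability measure.

Let $\Delta_z$ denote the difference by $z\in\mathbb R^2$ in $(x,y)$. Duhamel's formula gives
$$\|\Delta_zu_k\|_{L^1}\le C\int_0^T\Big(\|\Delta_z\Gamma_\tau\|_{L^1}+\|\Delta_z(\partial_y+\tau\partial_x)\Gamma_\tau\|_{L^1}\Big)d\tau .$$
By scaling, $\|(\partial_y+\tau\partial_x)\Gamma_\tau\|_{L^1}=C\tau^{-1/2}$. So the right side tends to zero as $z\to0$, by dominated convergence.

Thus the spatial mollifications of $u_k$ approximate $u_k$ in $L^1$, uniformly in $k$. By (28), each fixed mollification is bounded in $BV$ in $(t,x,y)$. Hence $(u_k)$ is precompact in $L^1$.

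Therefore $h_k^\pm\to f^\pm$ in $L^1_{\rm loc}((0,T)\times\Omega)$. Since $h_k^+h_k^-=0$, we get $f^+f^-=0$. This contradicts (27). ∎

### Step 3. Contraction

We combine the estimates as in the proof of Harris' theorem in [HM]. Take $\Lambda=2C_1/(1-\theta)$, let $\alpha$ be given by Lemma 4, and put
$$\varepsilon=\frac\alpha{2C_1},\qquad Z=Y+\varepsilon X .$$
Let $t_0\ge t_*$.

If $X(t_0)\le\Lambda Y(t_0)$, then Lemma 4 and (25) give
$$Z(t_0+T)\le(1-\alpha/2)Y(t_0)+\theta\varepsilon X(t_0).$$
If $X(t_0)>\Lambda Y(t_0)$, then (24) and (25) give
$$Z(t_0+T)\le Z(t_0)-\Big(\frac{\varepsilon(1-\theta)}2-C\sigma\Big)X(t_0).$$

Choose $S_0$ so that the previous smallness conditions hold and $C\sigma\le\varepsilon(1-\theta)/4$. Since $\varepsilon X\le Z\le(1+\varepsilon)X$, in both cases $Z(t_0+T)\le\theta'Z(t_0)$ for a fixed $\theta'<1$. Iterating and using (23) gives
$$X(t)+\int_t^{t+1}D\le Ce^{-\lambda(t-t_*)}X(t_*)\qquad(t\ge t_*).$$
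For $t\le t_*$, (20) bounds the left side in terms of $E(0)$. Since $|N-N_*|\le D$, the estimate of Theorem 3 follows.

Finally, any other nonlinear steady state is a time-independent weak solution, so it equals $p_*$. ∎
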